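\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}[1]{\langle\lambda,#1\rangle}

\begin{document}
\title{Exact Second Order Asymptotics for Sampling Constrained\\ Communication under Strong Asynchronism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A length $n$ codeword is sent over a discrete memoryless channel at a random time in a window of size $e^{\alpha n}$. The receiver observes only a fraction $\rho$ of the outputs and must decode and exactly locate the codeword. Li and Tchamkerten found the order of the second term in the rate expansion. This paper determines the term itself for every channel, every $\alpha>0$ below the synchronization threshold, every error probability $\eps$, and every $\rho=\omega(1/n)$. For $\rho=\omega(1/\sqrt n)$ it is governed by a bivariate Gaussian vector, and the previously stated dispersion formula turns out to be incorrect in general at high asynchronism. For $\rho=o(1/\sqrt n)$ it is $-(C(\alpha)-\alpha C'(\alpha))\kappa(\eps)/\rho$, where $C'$ is the right derivative of the capacity and $\kappa$ is the value of a sequential detection problem that does not involve $\alpha$. For $\rho=\Theta(1/\sqrt n)$ it is given by a multi-letter formula and is strictly smaller than under full sampling. We also obtain the $\eps$-capacity at the minimum sampling rate $\rho=\Theta(1/n)$.
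\end{abstract}

\section{Introduction}
In strongly asynchronous communication \cite{TCW} a length $n$ codeword crosses a channel $W$ at a time that is uniform over a window of size $e^{\alpha n}$. At all other times the output is noise with distribution $W_\star$. The capacity is \cite{CTT,Pol}
\begin{equation}\label{cap}
C(\alpha)=\max_{P:\,D(PW\|W_\star)\ge\alpha}I(P,W).
\end{equation}
It equals the synchronous capacity $C$ up to $\bar\alpha=D(\bar PW\|W_\star)$, where $\bar P$ is any input that achieves $C$. If the receiver may observe only a fraction $\rho_n$ of the outputs, capacity is unchanged when $\rho_n=\omega(1/n)$, while the codeword is missed altogether when $\rho_n=o(1/n)$ \cite{TCC,CT}.

Li and Tchamkerten \cite{LT} studied the largest size $M^*$ of a code that is decoded and exactly located with error probability at most $\eps$. Their main result \cite[Theorem 5]{LT} states that\footnote{Theorem numbers, and our correction of \eqref{old1}, refer to the arXiv version of October 2017. The abstract of the journal version announces the orders $\Theta(\sqrt n)$ and $\Theta(1/\rho)$.}
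\begin{align}
\ln M^*&=nC(\alpha)-\sqrt{nV_\eps(\alpha)}\,Q^{-1}(\eps)+o(\sqrt n)&&\text{if }\rho_n=\omega(1/\sqrt n),\label{old1}\\
\ln M^*&=nC(\alpha)-\Theta(1/\rho_n)+O(\sqrt n)&&\text{if }\rho_n=O(1/\sqrt n),\ \rho_n=\omega(1/n),\label{old2}
\end{align}
where $V_\eps(\alpha)$ is the conditional information variance of a maximizer in \eqref{cap}. This leaves open the constant in \eqref{old2}, the behavior at the transition $\rho_n=\Theta(1/\sqrt n)$, and the boundary case $\rho_n=\Theta(1/n)$. We address all three, and we also correct \eqref{old1}. The results are as follows.
\begin{enumerate}
\item {\it Finite length, dense sampling:} Theorem~\ref{dense} gives the $\sqrt n$ term when $\rho_n=\omega(1/\sqrt n)$. It agrees with \eqref{old1} for $\alpha<\bar\alpha$. For larger $\alpha$, \eqref{old1} can fail even under full sampling.
\item {\it Finite length, sparse sampling:} Theorem~\ref{sparse} gives the constant in \eqref{old2}. Theorem~\ref{kap} reduces it to a classical stopping problem for a class of channels that includes all binary input channels, and shows that this reduction fails in general.
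\item {\it Finite length, critical sampling:} Theorem~\ref{crit} characterizes the $\sqrt n$ term when $\rho_n\sim c/\sqrt n$. It implies that $\rho_n=\omega(1/\sqrt n)$ is necessary for attaining the full sampling term.
\item {\it Capacity, minimum sampling:} Theorem~\ref{minim} gives the $\eps$-capacity when $\rho_n\sim c/n$.
\end{enumerate}

\subsection*{Related works}
Exact codeword location was studied by Polyanskiy \cite{Pol}, who showed that under full sampling the synchronous dispersion is preserved for $\alpha<\bar\alpha$. The sampling constraint comes from \cite{TCC}. The idea of confirming a cheap test by more expensive ones is taken from \cite{TCC,CT}, and the idea that a sleeping receiver misses the beginning of the codeword is taken from \cite{LT}. Joint detection and decoding in a known slot is treated in \cite{WM,LOD}.

Our detectors are one-sided sequential tests \cite{Wald}. Related sleeping rules appear in quickest change detection \cite{BV}, and long preambles are used in low power listening protocols \cite{PHC}. Perturbing the input distribution to trade two Gaussian constraints against each other is an idea from network information theory \cite{HKE,ST}. Our converse combines a change of measure in the style of \cite{PPV,Pol} with concentration of the information density of a code, as in \cite{PV}.

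\subsection*{Paper organization}
Section~\ref{model} describes the model and the quantities that enter the results. Section~\ref{results} states the results and Section~\ref{proofs} proves them. The appendices contain a continuity lemma and the calculations for the examples.

\subsection{Notation}
We write $W_x=W(\cdot|x)$, $PW=\sum_xP(x)W_x$, $D_x=D(W_x\|W_\star)$, and $I(P)=I(P,W)$. Logarithms are natural and $Q$ is the standard Gaussian tail function. The symbols $\pr_\star$ and $\ex_\star$ refer to pure noise. Vectors are compared coordinatewise, $\one=(1,1)$, and $\la z=(1-\lambda)z_1+\lambda z_2$.

\section{Model}\label{model}
The model is that of \cite{LT}. The channel has finite alphabets $\mathcal X$ and $\mathcal Y$ and an idle letter $\star\in\mathcal X$, and every output can be produced by some input. Message $m\in\{1,\dots,M\}$ arrives at a time $\nu$ that is uniform on $\{1,\dots,A\}$, with $A=\lceil e^{\alpha n}\rceil$. Codeword $x^n(m)$ is sent from a time $\sigma(\nu,m)\in[\nu,A]$ onward, and the input is $\star$ at all other times.

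The receiver chooses its sampling times in increasing order, based on its earlier samples and on private randomness. It stops at a time $\tau$, having sampled a set of times $\mathcal S^\tau$, and declares $\hat m$.

\begin{definition}[Maximum code size]
$M^*$ is the largest $M$ for which there is a code with
$$\pr\big(\hat m=m,\ \tau=\nu+n-1,\ |\mathcal S^\tau|\le\rho_n\tau\big)\ge1-\eps\quad\text{for every message }m .$$
We set $M^*=1$ if there is no such code.
\end{definition}
This is the quantity $M_2^*$ of \cite{LT}. Throughout, $0<\eps<1$ and $0<\alpha<\alpha(W)$, where $\alpha(W)=\max_xD_x$ is the synchronization threshold.

Let $J(P)=\sum_xP(x)D_x=I(P)+D(PW\|W_\star)$. We use \eqref{cap} in the form
\begin{equation}\label{maxmin}
C(\alpha)=\max_P\min\{I(P),\,J(P)-\alpha\}>0 .
\end{equation}
The two forms agree. Indeed, if $J(P)-\alpha<I(P)$, then moving $P$ toward a point mass on a maximizer of $D_x$ does not decrease $J$ and leads to a distribution with $I=J-\alpha$. Put $v(P)=(I(P),J(P))$ and $v^*=(C(\alpha),C(\alpha)+\alpha)$, and define
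$$\Pi=\{P:v(P)\ge v^*\},\qquad \Lambda=\{\lambda\in[0,1]:\la{v(P)-v^*}\le0\text{ for all }P\}.$$
These are the maximizers and the Lagrange multipliers of \eqref{maxmin}. The set $\Lambda$ is a nonempty closed interval (see Lemma~\ref{cone}). With $\lambda_+=\max\Lambda$, let
$$\Psi(\alpha)=C(\alpha)+\lambda_+\alpha .$$
By duality, $-\lambda_+$ is the right derivative of $C(\cdot)$ at $\alpha$.

We call the channel \emph{singular} if $W_\star$ has a zero entry. Since $\bar PW$ has full support \cite[Sec.~4.5]{Gal}, we then have $J(\bar P)=\bar\alpha=\infty$ and $C(\alpha)=C$. \emph{For singular channels the second coordinate of every vector is deleted, and $\Lambda=\{0\}$.}

\begin{definition}[Gaussian term]
Let
$$\imath_P(x,y)=\Big(\ln\frac{W_x(y)}{PW(y)},\ \ln\frac{W_x(y)}{W_\star(y)}\Big),\qquad V(P)=\sum_xP(x)\,\mathrm{Cov}_{Y\sim W_x}[\imath_P(x,Y)],$$
and let $Z_P$ be a centered Gaussian vector with covariance $V(P)$. For a random vector $X$ let
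$$q_\eps(X)=\sup\{\phi(z):\pr(X\ge z)\ge1-\eps\},\qquad\text{where }\phi(z)=\min_{\lambda\in\Lambda}\la z .$$
Finally, let $L_\eps=\sup_{P\in\Pi}q_\eps(Z_P)$.
\end{definition}

The cost of sampling is described by an auxiliary problem that involves no blocklength and no decoding.

\begin{definition}[Wake-up scheme]
A \emph{scheme} consists of a random word $U^\ell\in\mathcal X^\ell$, called the head, an integer $H\ge1$, an adaptive sampling strategy on the times $1,\dots,H+\ell-1$, and a rate $r>0$. Under pure noise the strategy must take at most $rH$ samples on average.

The head is sent from a time $\mu$ that is uniform on $\{1,\dots,H\}$, and it is preceded by noise. The \emph{wake-up time} $T=T_K$ is the position in the head of the $K$th sample that falls in the head. We set $T=\infty$ if there are fewer than $K$ such samples. The \emph{wake-up constant} of the channel is
\begin{equation}\label{kappa}
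\kappa(\eps)=\sup_K\ \inf\{r\ell:\ \pr(T_K<\infty)\ge1-\eps\},
\end{equation}
where the infimum is over schemes.
\end{definition}

The head may also carry data. Let $Y^\ell$ be the output produced by $U^\ell$. For $0\le t\le\ell$ let
$$h(t)=\Big(I(U_{t+1}^\ell;Y_{t+1}^\ell),\ \sum_{i>t}\ex D_{U_i}\Big),\qquad \xi(t)=r\,(\ell v^*-h(t)),$$
and let $\xi(\infty)=(\infty,\infty)$. Thus $\xi(t)$ is the loss, in units of the inverse sampling rate, of a receiver that wakes up at position $t$. For $a\ge0$ and $b>0$ define
\begin{equation}\label{Gamma}
\Gamma_\eps(a,b)=\sup_{B>0}\ \inf_K\ \sup\ q_\eps\big(aZ_P-b\,\xi(T_K)\big).
\end{equation}
The inner supremum is over $P\in\Pi$ and schemes with $r\ell\le B$, and $Z_P$ is independent of $T_K$. Set $\Gamma_\eps(a,0)=aL_\eps$. The function $\Gamma_\eps$ is positively homogeneous of degree one.

\section{Results}\label{results}
\begin{theorem}[Finite length, dense sampling]\label{dense}
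If $\sqrt n\rho_n\to\infty$, then
$$\ln M^*=nC(\alpha)+\sqrt n\,L_\eps+o(\sqrt n).$$
\end{theorem}
For a nonsingular channel let $\hat\alpha=\alpha(W)-\max\{I(P):J(P)=\alpha(W)\}$. The definition of $\Lambda$ shows that there are three ranges.
\begin{itemize}
\item If $\alpha<\bar\alpha$, then $\Lambda=\{0\}$ and $L_\eps=\max_{P\in\Pi}(-\sqrt{V_{11}(P)}\,Q^{-1}(\eps))$. This is the synchronous term, as in \cite{Pol}.
\item If $\bar\alpha<\alpha<\hat\alpha$, then $\Lambda\subset(0,1)$ and both coordinates of $Z_P$ enter. The codeword must be distinguished both from the other codewords and from noise, and neither constraint has slack.
\item If $\alpha>\hat\alpha$, then $\Lambda=\{1\}$ and $L_\eps=\max_{P\in\Pi}(-\sqrt{V_{22}(P)}\,Q^{-1}(\eps))$.
\end{itemize}

\begin{example}[Failure of \eqref{old1}]
Let the inputs $0,1$ form a binary symmetric channel with crossover probability $0<p<1/2$, and let $W_\star$ be uniform. Then $\alpha(W)=C$ and $\hat\alpha=0$. Hence, for all $\alpha\in(0,C)$,
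$$\ln M^*=n(C-\alpha)-\sqrt{nV}\,Q^{-1}(\eps)+o(\sqrt n),\qquad V=p(1-p)\ln^2\frac{1-p}{p}.$$
In contrast, the maximizers of \eqref{cap} approach point masses as $\alpha\uparrow C$, so $V_\eps(\alpha)\to0$. Therefore \eqref{old1}, and its full sampling version \cite[Theorem 4]{LT}, fail for $\alpha$ near $C$ and $\eps\neq1/2$.
\end{example}
The proof in \cite{LT} selects a parameter in the interval $(0,D(PW\|W_\star)-\alpha)$, which is empty when the constraint in \eqref{cap} binds.

\begin{theorem}[Finite length, sparse sampling]\label{sparse}
The function $\kappa$ is positive, finite and continuous on $(0,1)$. If $n\rho_n\to\infty$ and $\sqrt n\rho_n\to0$, then
$$\ln M^*=nC(\alpha)-\frac{\Psi(\alpha)\,\kappa(\eps)}{\rho_n}\,(1+o(1)).$$
\end{theorem}
In effect the receiver loses $\kappa(\eps)/\rho_n$ symbols. Each costs $\Psi(\alpha)$ nats, which is more than $C(\alpha)$ when $\lambda_+>0$, because a shorter codeword faces a larger asynchronism exponent.

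To evaluate $\kappa$, consider randomized stopping times $N\in\{0,1,\dots,\infty\}$ of an i.i.d.\ sequence with law $W_\star$ or $W_x$, and let
$$\kappa_x(\eps)=\inf\{\ex_\star N:\ \pr_x(N=\infty)\ge1-\eps\}.$$
Call a letter $x_0$ \emph{dominant} if for each $x$ there is a stochastic matrix $G_x$ with $W_{x_0}G_x=W_x$ and $W_\star G_x=W_\star$. When $|\mathcal X|=2$, the non-idle letter is dominant.

\begin{theorem}[Wake-up constant]\label{kap}
\leavevmode
\begin{enumerate}
\item We have $\kappa\le\min_x\kappa_x$. If $x_0$ is dominant, then $\kappa=\kappa_{x_0}$.
\item Suppose that $D^\dagger=\max_xD(W_\star\|W_x)$ is finite and attained at $x$, and let $w^\dagger=\max_y\ln(W_\star(y)/W_x(y))$. Then
$$\frac{\ln(1/\eps)}{D^\dagger}\le\kappa(\eps)\le\frac{\ln(1/\eps)+w^\dagger}{D^\dagger}.$$
\item There is a channel with three inputs for which $\kappa(1/4)<\min_x\kappa_x(1/4)$.
\end{enumerate}
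\end{theorem}
So for small $\eps$ the penalty is governed by the reverse divergence $D(W_\star\|W_x)$, which plays no role in \eqref{cap}. Part 3 shows that a constant preamble is not always optimal.

\begin{example}\label{bsc}
For the binary symmetric channel with crossover probability $0<p<1/2$ in which $\star$ is one of the two inputs, $\kappa$ is the piecewise linear function with nodes
$$\kappa\big((p/(1-p))^j\big)=j/(1-2p),\qquad j=0,1,2,\dots$$
\end{example}

\begin{theorem}[Finite length, critical sampling]\label{crit}
If $\sqrt n\rho_n\to c\in(0,\infty)$, then
$$\ln M^*=nC(\alpha)+\sqrt n\,\Gamma_\eps(1,1/c)+o(\sqrt n).$$
Moreover $-\infty<\Gamma_\eps(1,1/c)\le L_\eps-\zeta_\eps C(\alpha)/c$, where $\zeta_\eps>0$ depends only on $\eps$.
\end{theorem}

\begin{example}\label{bec}
Let the inputs $0,1$ form an erasure channel with erasure probability $0<p<1$, and let $\star$ always be erased. Then $\Gamma_\eps(1,1/c)$ is the $\eps$-quantile of
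$$(\ln2)\big(\sqrt{p(1-p)}\,G-(1-p)\,\Xi/c\big).$$
Here $G$ is standard Gaussian, and $\Xi$ is independent of $G$ with density $(1-p)p^{\lfloor u\rfloor}$ on $u\ge0$.
\end{example}

Every sequence $\rho_n=\omega(1/n)$ falls, along subsequences, under Theorem~\ref{dense}, \ref{sparse} or~\ref{crit}. The last result treats the boundary.

\begin{theorem}[Capacity, minimum sampling]\label{minim}
Let $n\rho_n\to c\in(0,\infty)$ and $\beta=1-\kappa(\eps)/c$. Then
$$\lim_{n\to\infty}\frac{\ln M^*}{n}=\begin{cases}\beta\,C(\alpha/\beta)&\text{if }\beta>0\text{ and }\alpha/\beta<\alpha(W),\\0&\text{otherwise.}\end{cases}$$
\end{theorem}
If $D^\dagger<\infty$, this limit is zero for small $\eps$, whatever $c$ is. If $D^\dagger=\infty$, then $W_x(y)=0<W_\star(y)$ for some $x,y$, and stopping at the first $y$ gives $\kappa\le1/W_\star(y)$. In that case positive rates are achievable with vanishing error once $c$ is large. Table~\ref{tab} summarizes the results.

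\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\caption{Leading term of $\ln M^*-nC(\alpha)$ as a function of the sampling rate.}\label{tab}
\centering
\begin{tabular}{|c|c|c|}\hline
$\rho_n$&Stated in \cite{LT}&This paper\\\hline
$\omega(1/\sqrt n)$&$-\sqrt{nV_\eps(\alpha)}\,Q^{-1}(\eps)$&$\sqrt n\,L_\eps$\\\hline
$c/\sqrt n$&$O(\sqrt n)$&$\sqrt n\,\Gamma_\eps(1,1/c)$\\\hline
$o(1/\sqrt n)$ and $\omega(1/n)$&$-\Theta(1/\rho_n)$&$-\Psi(\alpha)\kappa(\eps)/\rho_n$\\\hline
$c/n$&not covered&linear in $n$, see Theorem~\ref{minim}\\\hline
\end{tabular}
\end{table}

\section{Proofs}\label{proofs}
Throughout this section $s_n=\sqrt n+1/\rho_n$ and $\gamma(M)=(\ln M,\ \ln M+n\alpha)$.

\subsection{Preliminaries}
\begin{lemma}\label{cone}
If $\la w<0$ for all $\lambda\in\Lambda$, then $v(P')\ge v^*+\beta w$ for some $P'$ and some $\beta>0$. In particular $\Lambda\ne\emptyset$.
\end{lemma}
\begin{proof}
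The set $\mathcal R=\{u:u\le v(P)\text{ for some }P\}$ is convex and contains $v^*$. Suppose that it misses the ray $\{v^*+\beta w:\beta>0\}$. Then a nonzero linear form is no larger on $\mathcal R$ than on the ray. Its coefficients are nonnegative because $\mathcal R$ is closed downward, so we may write it as $\la\cdot$. Letting $\beta\to0$ gives $\lambda\in\Lambda$, and evaluating at $v^*$ gives $\la w\ge0$, a contradiction. If $\Lambda$ were empty, the choice $w=\one$ would contradict \eqref{maxmin}.
\end{proof}

\subsubsection*{Gaussian approximation}
For a word of length $n'$ and type $P$, let $\Sigma(n',P)=\sum_i\imath_P(x_i,Y_i)$. This vector has mean $n'v(P)$ and covariance $n'V(P)$. The matrix $V(P)$ is continuous in $P$, because $P(x)W_x(y)\le PW(y)$ and $u\ln^2u\to0$ as $u\to0$. Let $\bar\sigma^2>0$ bound its diagonal entries. Each summand is $O(\ln n')$, so Lindeberg's theorem gives
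\begin{equation}\label{clt}
\big(\Sigma(n',P_n)-n'v(P_n)\big)/\sqrt{n'}\Rightarrow Z_P\qquad\text{if }P_n\to P\text{ and }n'\to\infty .
\end{equation}
The Gaussian isoperimetric inequality \cite{BLM} says that the $u$-neighborhood of a set of standard Gaussian measure $\pi$ has measure at least $Q(Q^{-1}(\pi)-u)$. Hence any centered Gaussian vector $Z$ whose variances are at most $\bar\sigma^2$ satisfies
\begin{equation}\label{iso}
\pr(Z\ge z-u\bar\sigma\one)\ge Q\big(Q^{-1}(\pr(Z\ge z))-u\big),\qquad u\ge0 .
\end{equation}

\subsubsection*{Probes}
Fix $x_0$ with $W_{x_0}\ne W_\star$. Fix a function on $\mathcal Y$ with positive mean under $W_{x_0}$ and negative mean under $W_\star$. A \emph{probe of level $\eta$} samples consecutive outputs until the running sum of this function falls below a fixed negative threshold. By the strong law, the threshold can be chosen so that under $W_{x_0}$ the probe never stops with probability at least $1-\eta$. Under noise its length has an exponential tail. Let $\chi_\eta$ be one plus its mean length under noise.

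\subsubsection*{Schemes}
The loss $\xi(t)$ is nondecreasing in $t$, and $\xi(\ell)=r\ell v^*$. Since $h(t)\le\sum_{i>t}v(P_{U_i})$,
\begin{equation}\label{xi}
\la{\xi(t)}\ge rt\,(C(\alpha)+\lambda\alpha),\qquad\lambda\in\Lambda .
\end{equation}
Each time lies in at most $t$ of the $H$ windows $[\mu,\mu+t-1]$. So under pure noise this window contains at most $rt$ samples on average. Whether it contains a sample at all is decided by the noise before $\mu$ and the receiver's randomness. Therefore
\begin{equation}\label{early}
\pr(T\le t)\le rt .
\end{equation}

\subsection{Proof of Theorem~\ref{kap}}
\subsubsection{Constant preambles}
Given $x$, $N$ and $K$, take the head $(x,\dots,x)$ and $H=\ell-K+1$. Sample $\min\{N,K\}$ consecutive outputs starting at time $H$. These times lie in the head for every $\mu$, so $\pr(T_K<\infty)\ge\pr_x(N=\infty)$. With $r=\ex_\star N/H$ we have $r\ell\to\ex_\star N$ as $\ell\to\infty$. Hence $\kappa\le\kappa_x$. Probes show that $\kappa$ is finite, and \eqref{early} gives $\kappa(\eps)\ge1-\eps$.

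For the lower bounds, take a scheme with $\pr(T_K<\infty)\ge1-\eps$. Let $N$ be its number of samples in $[\mu,\mu+\ell-1]$, capped at $K$. Then
\begin{equation}\label{N}
\ex_\star N\le r\ell,\qquad\pr_\star(N=K)\le r\ell/K .
\end{equation}
Suppose that $x_0$ is dominant. An observer of an i.i.d.\ sequence with law $W_\star$ or $W_{x_0}$ can simulate the scheme. It draws $\mu$, $U^\ell$ and the earlier noise itself, and it answers a request for head position $i$ by passing its next observation through $G_{U_i}$. If $N=K$, let it continue with a probe of level $\eta$. This stopping time shows that $\kappa_{x_0}(\eps+\eta)\le r\ell(1+\chi_\eta/K)$. Letting $K\to\infty$ gives $\kappa_{x_0}(\eps+\eta)\le\kappa(\eps)$. By randomization $\kappa_{x_0}$ is convex, hence continuous on $(0,1)$. Letting $\eta\to0$ proves Part 1.

\subsubsection{Bounds}
Condition on $\mu$, $U^\ell$, the receiver's randomness and the earlier noise. By the chain rule, the divergence between the laws of the $N$ samples under noise and under the head averages to at most $D^\dagger\ex_\star N$. The event $\{N<K\}$ has probability $\pi\ge1-r\ell/K$ under noise and at most $\eps$ under the head. Data processing gives
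$$D^\dagger r\ell\ge\pi\ln(1/\eps)-H_2(\pi),$$
where $H_2$ is the binary entropy. The lower bound follows as $K\to\infty$.

For the upper bound, stop when $\sum_i\ln(W_\star(Y_i)/W_x(Y_i))$ first reaches $\ln(1/\eps)$. Under $W_x$ this happens with probability at most $\eps$. Wald's identity gives $D^\dagger\ex_\star N\le\ln(1/\eps)+w^\dagger$.

\subsubsection{An alternating preamble}
On the outputs $0,1,2$ let
$$W_\star=(0,\tfrac12,\tfrac12),\qquad W_{x_1}=(\tfrac12,\tfrac12,0),\qquad W_{x_2}=(\tfrac35,\tfrac14,\tfrac3{20}).$$
Given $N$, let $\pi(u)$ be the probability of taking another sample after seeing the string $u\in\{1,2\}^*$. Write $W_x(u)$ for the product probability of $u$. Then $\ex_\star N=\sum_u\pi(u)W_\star(u)$ and, for $x\in\{x_1,x_2\}$,
$$\pr_x(N=\infty)\le\pr_x(\text{a $0$ is sampled})=W_x(0)\sum_u\pi(u)W_x(u).$$
We have $W_{x_1}(u)\le W_\star(u)$ for all $u$, and $W_{x_2}(u)\le W_\star(u)/2$ for nonempty $u$. So the right side is at most $\frac12\ex_\star N$ for $x_1$ and at most $\frac3{10}(1+\ex_\star N)$ for $x_2$. Since $\kappa_\star=\infty$, we get $\min_x\kappa_x(1/4)\ge3/2$.

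Now use the construction of Part 1 with the head $x_1x_2x_1x_2\cdots$ and $H$ even. Take one sample, take a second if the first is $1$, and keep sampling once a $0$ is seen. This costs $3/2$ samples under noise. It succeeds with probability
$$\tfrac12\big(\tfrac12+\tfrac12\cdot\tfrac35\big)+\tfrac12\big(\tfrac35+\tfrac14\cdot\tfrac12\big)=\tfrac{61}{80}.$$
Running it only with probability $60/61$ gives $\kappa(1/4)\le90/61<3/2$.\qed

\subsection{Two coding bounds}
The next two lemmas convert schemes into codes and codes into schemes. In both, $\Sigma$ is independent of $T=T_K$.

\subsubsection{Achievability}
\begin{lemma}\label{ach}
For $B>0$ and $0<\delta<1$ there is a $K$ with the following property. Fix a scheme with $r\ell\le B$, and let $\rho_n=\Omega(1/n)$ with $\rho_n\le n^{-1/4}$. There are integers $n'=n'(n)$ satisfying
$$r\ell/\rho_n\le n-n'\le(r\ell+\delta)/\rho_n\qquad\text{for large }n$$
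for which the following holds. Suppose that $\liminf n'/n>0$. Let $P_n\to P$ be types of length $n'$, where $I(P)>0$ and, for singular channels, $J(P)=\infty$. If
\begin{equation}\label{achhyp}
\liminf_{n\to\infty}\pr\Big(T<\infty,\ \Sigma(n',P_n)+\frac r{\rho_n}h(T)\ge\gamma(M_n)+\delta s_n\one\Big)\ge1-\eps+\delta,
\end{equation}
then $M^*\ge M_n$ for large $n$.
\end{lemma}
\begin{proof}
Let $\delta_1=\delta/(8(1+B))$ and choose $K\ge12\chi_{\delta_1}/\delta_1^2$. Put
$$k'=\lceil r/\rho_n\rceil,\qquad d=\lceil\delta_1k'\rceil,\qquad k=k'+d,\qquad n'=n-\ell k .$$

\emph{Codebook.} We set $\sigma=\nu$ and draw $\lceil2M_n/\delta\rceil$ codewords independently. A codeword begins with $\ell$ rows of length $k$, sent one after another. The first $k'$ columns of this array are independent copies of $U^\ell$. The last $d$ entries of each row equal $x_0$ and form its \emph{pilot}. The remaining $n'$ symbols form the \emph{body}, which is uniform over the words of type $P_n$. The law of the body is at most $(n+1)^{|\mathcal X|}$ times the i.i.d.\ $P_n$ law.

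\emph{Sampling.} For $e=0,1,\dots$, an independent copy of the scheme's strategy runs on the times $k(eH+j)$, $1\le j\le H+\ell-1$. A copy raises an alarm at every $K$th sample that it takes. An alarm at time $s$ launches probes of level $\delta_1$ at the times $s+i\lfloor d/2\rfloor$, $1\le i\le\lceil k/\lfloor d/2\rfloor\rceil$. For large $n$ there are at most $6/\delta_1$ of them. A probe that survives $\lceil\ln^2n\rceil$ samples is ended, and the next $n$ outputs are all sampled. Under noise this has probability $o(1/n)$, so a probe costs at most $\chi_{\delta_1}$ samples on average. The receiver samples the union of all these times.

\emph{Decoding.} At each time the receiver aligns the last $n$ outputs with each codeword. For $1\le t\le\ell$ it forms a vector $F$, provided that all the required outputs were sampled. This vector is the sum of $\imath_{P_n}$ over the body and of
$$\Big(\ln\frac{W(y_{t+1}^\ell|u_{t+1}^\ell)}{P_{Y_{t+1}^\ell}(y_{t+1}^\ell)},\ \ln\frac{W(y_{t+1}^\ell|u_{t+1}^\ell)}{W_\star(y_{t+1}^\ell)}\Big)$$
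over the $k'$ data columns, where $0/0$ is read as $0$. The receiver stops and declares a message as soon as, for some $t$, both of the following hold:
\begin{itemize}
\item $F\ge\gamma(M_n)+\frac12\delta s_n\one$;
\item the body alone contributes at least $\sqrt n$ to $F_1$.
\end{itemize}
For singular channels the test on $F_2$ is replaced by the requirement that some body output lie outside the support of $W_\star$.

\emph{Sampling rate.} Let $N_e$ count the samples caused by copy $e$ under pure noise. By the choice of $K$,
$$\ex_\star N_e\le rH(1+\delta_1/2)\le kH\rho_n(1-\delta_1/4).$$
Each $N_e$ is $O(n)$ and is independent of all but $O(n)$ of the others. At most $\nu/(kH)+1$ copies start before $\nu$, and $\nu\ge\sqrt A$ with probability $1-o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ at most $\rho_n\nu(1-\delta_1/8)$ samples precede $\nu$. At most $n$ more are taken during the codeword. So the sampling constraint holds at time $\nu+n-1$ with probability $1-o(1)$.

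\emph{False decisions.} We use Markov's inequality and union bounds.
\begin{itemize}
\item Under noise $\ex_\star e^{F_2}\le1$. So a stop before $\nu$ has probability at most $A\ell\lceil2M_n/\delta\rceil M_n^{-1}e^{-n\alpha-\delta s_n/2}=o(1)$. For singular channels such a stop is impossible.
\item A wrong codeword is independent of the outputs, so $\ex e^{F_1}\le(n+1)^{|\mathcal X|}$. Hence a wrong message passes at some time in $[\nu,\nu+n-1]$ with probability $o(1)$.
\item Consider the true codeword at time $\nu+n-1-j$, where $1\le j<n$, and suppose first that its body is i.i.d. The output aligned with the $i$th body symbol is produced by an earlier symbol or by noise. The $i$th symbol is thus independent of the earlier symbols and of the outputs aligned with symbols $1,\dots,i$. So the running product of the body's likelihood ratios is a supermartingale. For the actual body, these times therefore contribute at most $n(n+1)^{|\mathcal X|}e^{-\sqrt n}$.
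\end{itemize}

\emph{Correct decision.} The multiples of $k$ meet the array in a single column. The residue of $\nu$ modulo $kH$ is uniform up to $o(1)$ in total variation. So this is a data column with probability at least $1-\delta_1-o(1)$. In that case the copy $e$ with $eH<\lceil\nu/k\rceil\le(e+1)H$ faces exactly the experiment that defines $T$, again up to $o(1)$.

If $T<\infty$, this copy raises an alarm in some row $t\le T$. One of the resulting probes lies entirely within the pilot of that row. It survives with conditional probability at least $1-\delta_1$, and then all rows after row $T$ and the whole body are sampled.

At the correct alignment the body contributes $\Sigma(n',P_n)$ to $F$, independently of $T$. By the law of large numbers, with probability $1-o(1)$ the columns contribute $k'h(t)+o(s_n)$ for each of the finitely many $t$. The tests that involve only the body are passed with probability $1-o(1)$.

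By \eqref{achhyp}, the average error probability is at most $\eps-\delta+2\delta_1+o(1)\le\eps-\delta/2$. Fix a codebook that does as well. By Markov's inequality, at least a fraction $\delta/2$ of its messages have error probability at most $\eps$.
\end{proof}

\subsubsection{Converse}
\begin{lemma}\label{conv}
Fix $K$. Consider codes of sizes $M_n$ with error probability at most $\eps$, and integers $0\le\ell=\ell(n)<n$. Let $r=\rho_n(A+n-1)/A$ and $\omega_n=(1+\sqrt\ell)\ln^2n$. There are types $P_n$, and schemes with head length $\ell$ and rate $r$, such that
$$\pr\Big(\Sigma(n-\ell,P_n)+h(\min\{T,\ell\})\ge\gamma(M_n)-2\omega_n\one\Big)\ge1-\eps-o(1).$$
When $\ell=0$ there is no scheme and $h=0$.
\end{lemma}
\begin{proof}
\emph{Start time.} Force the receiver to stop rather than exceed $rA$ samples. This does not affect the event of success. Let $\pr_m^s$ be the law when $x^n(m)$ starts at time $s$, and let $\mathcal G_m^s=\{\hat m=m,\ s\le\tau<s+n\}$. The success probability of $m$ is at most
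$$\frac1A\sum_{t=1}^A\pr_m^{\sigma(t,m)}(\hat m=m,\ \tau=t+n-1).$$
The terms with $\sigma(t,m)\ge t+n$ are at most $\pr_\star(\tau=t+n-1)$, so they add up to at most one. The other terms that share a start time $s$ concern disjoint subevents of $\mathcal G_m^s$. Hence
\begin{equation}\label{succ}
\frac1A\sum_{s=1}^A\pr_m^s(\mathcal G_m^s)\ge1-\eps-\frac1A\qquad\text{for every }m .
\end{equation}
From now on $s$ is uniform, and $Y_i$ denotes the output at codeword position $i$.

\emph{A homogeneous subcode.} Let $\Delta=\lceil\sqrt\ell\rceil$. The \emph{grid} consists of $\ell$ and the positive multiples of $\Delta$ below $\ell$. Let $\tilde W=(1-1/n)W+1/(n|\mathcal Y|)$. For each grid point $t$ define
$$R_t=\frac1{M_n}\sum_m\tilde W(\cdot|x_{t+1}^\ell(m)),\qquad h^m(t)=\Big(D\big(W(\cdot|x_{t+1}^\ell(m))\,\|\,R_t\big),\ \sum_{i=t+1}^\ell D_{x_i(m)}\Big).$$
All these numbers are $O(n\ln n)$. Group the messages according to their integer parts and to the type of $x_{\ell+1}^n(m)$. The largest group $\mathcal M$ satisfies
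$$\ln(M_n/|\mathcal M|)=O((1+\sqrt\ell)\ln n)=o(\omega_n).$$
Let $P_n$ be its type. Our scheme has $H=A$ and uses the receiver's sampling strategy. Its head $U^\ell$ is $x^\ell(m)$ with $m$ uniform on $\mathcal M$.

Since $(1-1/n)^{-\ell}\le4$, the output law of the scheme satisfies $P_{Y_{t+1}^\ell}\le4(M_n/|\mathcal M|)R_t$. So $I(U_{t+1}^\ell;Y_{t+1}^\ell)$ is at least the average of $h_1^m(t)$ over $\mathcal M$, minus $o(\omega_n)$. Within $\mathcal M$ each coordinate of $h^m(t)$ varies by at most one. Thus, for large $n$,
\begin{equation}\label{hm}
h^m(t)\le h(t)+\tfrac12\omega_n\one\qquad\text{for all }m\in\mathcal M\text{ and all grid points }t .
\end{equation}

\emph{Change of measure.} Let $T'$ be the first grid point that is at least $\min\{T,\ell\}$. At most $K+\Delta$ of the first $T'$ positions are sampled. On $\{T'=t\}$ let
$$F=\Big(\ln\frac{W(Y_{t+1}^\ell|x_{t+1}^\ell(m))}{R_t(Y_{t+1}^\ell)},\ \ln\frac{W(Y_{t+1}^\ell|x_{t+1}^\ell(m))}{W_\star(Y_{t+1}^\ell)}\Big)+\sum_{i>\ell}\imath_{P_n}(x_i(m),Y_i).$$
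Fix $s$ and $t$. Consider the record made of the receiver's randomness, the outputs before time $s$, the samples among the first $t$ positions, and all outputs at positions $t+1,\dots,n$. It determines the event $\mathcal G_m^s\cap\{T'=t\}$.

Let $\mathbb Q^{s,t}$ be the law with noise before time $s$, followed by independent blocks: uniform outputs at the first $t$ positions, $R_t$ up to position $\ell$, and i.i.d.\ $P_nW$ outputs up to position $n$. This law does not depend on $m$. Let $c_0$ be the larger of $|\mathcal Y|$ and the inverse of the least positive entry of $W_\star$. On $\{T'=t\}$, the likelihood ratio of the record under $\pr_m^s$ is at most $c_0^{K+\Delta}e^{F_1}$ with respect to $\mathbb Q^{s,t}$. It is at most $c_0^{K+\Delta}e^{F_2}$ with respect to $\pr_\star$. Therefore
\begin{align*}
\pr_m^s(\mathcal G_m^s,\ T'=t,\ F_1<\ln M_n-\omega_n)&\le c_0^{K+\Delta}M_ne^{-\omega_n}\,\mathbb Q^{s,t}(\mathcal G_m^s),\\
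\pr_m^s(\mathcal G_m^s,\ T'=t,\ F_2<\ln M_n+n\alpha-\omega_n)&\le c_0^{K+\Delta}M_nAe^{-\omega_n}\,\pr_\star(\mathcal G_m^s).
\end{align*}
The second bound is not needed for singular channels. Now $\sum_m\mathbb Q^{s,t}(\mathcal G_m^s)\le1$ and $\sum_{m,s}\pr_\star(\mathcal G_m^s)\le n$. Sum over $t$, and average over $s$ and $m\in\mathcal M$. Both right sides become at most
$$n(n+1)\,c_0^{K+\Delta}e^{-\omega_n}M_n/|\mathcal M|=o(1).$$
With \eqref{succ} this gives $\pr(F\ge\gamma(M_n)-\omega_n\one)\ge1-\eps-o(1)$.

\emph{Concentration.} The event $\{T'=t\}$ depends on no output after position $t$. So, given $m$, $s$ and $T'=t$, the first term of $F$ is a function of independent outputs and has mean $h^m(t)$. Changing one output within its support changes this term by $O(\ln n)$, because the entries of $\tilde W$ are at least $1/(n|\mathcal Y|)$. By the Efron--Stein inequality \cite{BLM}, each coordinate has variance $O(\ell\ln^2n)$. Hence this term is at most $h^m(t)+\frac12\omega_n\one$ with probability $1-o(1)$.

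The second term of $F$ has the law of $\Sigma(n-\ell,P_n)$ for every $m\in\mathcal M$, and it is independent of $T$. Combining these facts with \eqref{hm} and $h(T')\le h(\min\{T,\ell\})$ proves the lemma.
\end{proof}

\subsection{Proof of Theorems~\ref{dense}, \ref{sparse} and~\ref{crit}}
The following lemma is proved in Appendix~\ref{appA}.
\begin{lemma}\label{cont}
Let $a,b\ge0$ with $a+b=1$. The function $\eps\mapsto\Gamma_\eps(a,b)$ is finite, nondecreasing and continuous on $(0,1)$. Moreover
$$\Gamma_\eps(a,b)\le aL_\eps-\zeta_\eps bC(\alpha),\qquad\Gamma_\eps(0,1)=-\Psi(\alpha)\kappa(\eps),$$
where $\zeta_\eps>0$ depends only on $\eps$.
\end{lemma}
By this lemma and homogeneity, the three theorems are the cases $b=0$, $a=0$ and $ab>0$ of a single statement.
\begin{proposition}
If $n\rho_n\to\infty$ and $(\sqrt n,1/\rho_n)/s_n\to(a,b)$, then $(\ln M^*-nC(\alpha))/s_n\to\Gamma_\eps(a,b)$.
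\end{proposition}
Note that $s_n=o(n)$, and that $\gamma(M)=nv^*+gs_n\one$ when $\ln M=nC(\alpha)+gs_n$.

\subsubsection{Achievability}
If $b=0$, replace $\rho_n$ by $\min\{\rho_n,n^{-1/4}\}$, which leaves $(a,b)$ unchanged. Let $g<\Gamma_\eps(a,b)$. There are $\eps'<\eps$ and $B$ such that, for every $K$, some $P\in\Pi$, some scheme with $r\ell\le B$, and some $z$ with $\phi(z)>g$ satisfy
\begin{equation}\label{good}
\pr\big(T<\infty,\ aZ_P-b\,\xi(T)\ge z\big)\ge1-\eps' .
\end{equation}
For $b>0$ this follows from \eqref{Gamma} and continuity in $\eps$. For $b=0$ it follows from the continuity of $L_\eps$ and the finiteness of $\kappa$, which lets us make $\pr(T=\infty)$ as small as we wish.

Fix $0<\delta<\eps-\eps'$ and take $K$ from Lemma~\ref{ach}. The vector $w=g\one-z$ satisfies the hypothesis of Lemma~\ref{cone}, which provides $P'$ and $\beta$. Let $P_n$ be a type of length $n'$ nearest to $(1-\theta_n)P+\theta_nP'$, where $\theta_n=s_n/(\beta n')\to0$. By concavity,
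$$n'v(P_n)\ge n'v^*+s_nw-O(\ln n)\one .$$
Consequently, on $\{T<\infty\}$,
$$\Sigma(n',P_n)+\frac r{\rho_n}h(T)-nv^*\ge\big[\Sigma(n',P_n)-n'v(P_n)\big]+s_nw-\frac{\xi(T)+\delta v^*}{\rho_n}-O(\ln n)\one .$$
By \eqref{clt}, the right side divided by $s_n$ converges in law to $aZ_P+w-b\,\xi(T)-b\delta v^*$. On the event in \eqref{good} this limit is at least $(g-\delta(C(\alpha)+\alpha))\one$. So \eqref{achhyp} holds with
$$\ln M_n=nC(\alpha)+\big(g-\delta(C(\alpha)+\alpha+2)\big)s_n+o(1).$$
It remains to let $\delta\to0$ and $g\uparrow\Gamma_\eps(a,b)$.

\subsubsection{Converse}
Suppose that $\ln M^*\ge nC(\alpha)+gs_n$ for infinitely many $n$, and fix a small $\eta\in(0,1)$. First let $b>0$. Choose $B$ so large that
\begin{equation}\label{B}
\pr\big(a\la{Z_P}\ge g-1+bBC(\alpha)/2\big)\le\eta\qquad\text{for all }P\text{ and }\lambda .
\end{equation}
Fix any $K$ and apply Lemma~\ref{conv} with $\ell=\lfloor B/r\rfloor$. Then $\ell=O(s_n)$ and $\omega_n=o(s_n)$. With $n'=n-\ell$, put
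$$X_n=\big(\Sigma(n',P_n)-n'v(P_n)\big)/s_n,\qquad w_n=n'(v(P_n)-v^*)/s_n .$$
The loss $\xi_n$ of the $n$th scheme is bounded uniformly in $n$ and $t\le\ell$, and $1/(rs_n)\to b$. So the lemma gives
$$\pr\big(X_n+w_n-b\,\xi_n(\min\{T,\ell\})\ge(g-o(1))\one\big)\ge1-\eps-o(1).$$
The sequence $X_n$ is tight, so $w_n$ is bounded below. Hence, along a subsequence, $P_n$ converges to some $P\in\Pi$, and $X_n\Rightarrow aZ_P$ by \eqref{clt}.

Put $z_n=(g-\eta)\one-w_n$. By the definition of $\Lambda$ we have $\phi(z_n)\ge g-\eta$. Couple $X_n$ with $aZ_P$, independently of $T$, so that their difference tends to zero in probability. For large $n$ this yields
$$\pr\big(aZ_P-b\,\xi_n(\min\{T,\ell\})\ge z_n\big)\ge1-\eps-\eta .$$
Since $\xi_n(\ell)=r\ell v^*$ and $r\ell\ge B/2$, the part of this event on which $T=\infty$ has probability at most $\eta$ by \eqref{B}. Thus $q_{\eps+2\eta}(aZ_P-b\,\xi_n(T))\ge g-\eta$. As $K$ was arbitrary and $B$ does not depend on it, $\Gamma_{\eps+2\eta}(a,b)\ge g-\eta$.

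For $b=0$ the same argument with $\ell=0$ gives $L_{\eps+\eta}\ge g-\eta$. In both cases, letting $\eta\to0$ and using continuity gives $g\le\Gamma_\eps(a,b)$.\qed

\subsection{Proof of Theorem~\ref{minim}}
For $u>0$ let $C_u=\max_P\min\{uI(P),\,uJ(P)-\alpha\}$, which is continuous in $u$. It equals $uC(\alpha/u)>0$ if $\alpha/u<\alpha(W)$, and it is at most zero otherwise.

\subsubsection{Achievability}
Assume that $\beta>0$ and $C_\beta>0$, and let $P$ attain $C_\beta$. Given a small $\eta>0$, choose $\eps'<\eps$ with $\kappa(\eps')<\kappa(\eps)+\eta$. Apply Lemma~\ref{ach} with $B=\kappa(\eps)+\eta$, with $\delta<\min\{\eta,\eps-\eps'\}$, and with a scheme for which $r\ell\le B$ and $\pr(T<\infty)\ge1-\eps'$. Then $n'/n\ge\beta-2\eta/c-o(1)$ and $s_n\sim n/c$. Take types $P_n\to P$. Since $h\ge0$, Chebyshev's inequality gives \eqref{achhyp} with $\ln M_n=n(C_\beta-O(\eta))$.

\subsubsection{Converse}
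Let $0<x<\min\{\kappa(\eps),c\}$ and choose $\eps'>\eps$ with $\kappa(\eps')>x$. For some $K$, every scheme with $r\ell\le x$ has $\pr(T_K<\infty)<1-\eps'$. Apply Lemma~\ref{conv} with $\ell=\lfloor x/r\rfloor$. Since $h(\ell)=0$,
$$\pr\big(\Sigma(n-\ell,P_n)\ge\gamma(M_n)-o(n)\one\big)\ge\eps'-\eps-o(1).$$
By Chebyshev's inequality, $(n-\ell)v(P_n)\ge\gamma(M_n)-o(n)\one$. Hence $\limsup n^{-1}\ln M^*\le\max\{0,C_{1-x/c}\}$. Let $x\uparrow\min\{\kappa(\eps),c\}$. When $\kappa(\eps)\ge c$, the bound tends to zero because $C_u\le uC$.\qed

\section{Concluding remarks}
Under exact location, the second order term is now characterized for all sampling rates above $1/n$, and the first order term is characterized at $1/n$. The characterizations are not equally explicit. The dense term $L_\eps$ is single-letter for every channel. The constant $\kappa$ reduces to an i.i.d.\ stopping problem when there is a dominant letter, but we have no single-letter formula for it in general, and Theorem~\ref{kap} rules out the obvious candidate. The critical term $\Gamma_\eps$ is multi-letter, and we have evaluated it only for the erasure channel. We have not treated third order terms or the small delay criterion of \cite[Theorem 6]{LT}.

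\appendices
\section{Proof of Lemma~\ref{cont}}\label{appA}
Monotonicity in $\eps$ is clear. We have $-\bar\sigma Q^{-1}(\eps/2)\le L_\eps\le\bar\sigma|Q^{-1}(\eps)|$. By \eqref{iso},
$$0\le L_\eps-L_{\eps'}\le\bar\sigma\,(Q^{-1}(\eps')-Q^{-1}(\eps))\qquad\text{for }\eps'<\eps .$$
This settles $b=0$, so assume $b>0$. Given $P$, a scheme and $z$, put $f(t)=\pr(aZ_P\ge z+b\,\xi(t))$, with $f(t)=0$ for $t>\ell$. The function $f$ is nonincreasing, and $z$ is admissible in \eqref{Gamma} exactly when $\ex f(T)\ge1-\eps$.

\subsection{The value at $(0,1)$}
Let $\kappa^K$ be the infimum in \eqref{kappa}. Suppose that $\pr(\xi(T)\le-z)\ge1-\eps$, and let $t$ be the last index with $\xi(t)\le-z$. Then $\pr(T\le t)\ge1-\eps$, and cutting the head to length $t$ shows that $rt\ge\kappa^K$. By \eqref{xi}, $\phi(z)\le-\Psi(\alpha)\kappa^K$.

Conversely, if $\pr(T<\infty)\ge1-\eps$, then $z=-r\ell v^*$ is admissible and $\phi(z)=-\Psi(\alpha)r\ell$. Hence $\Gamma_\eps(0,1)=-\Psi(\alpha)\kappa(\eps)$. The same choice and a union bound give
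$$\Gamma_\eps(a,b)\ge aL_{\eps/2}-b\Psi(\alpha)\kappa(\eps/2)>-\infty .$$

\subsection{The upper bound}
Let $z$ be admissible, and put $x=(1-\eps)/2$ and $t=\lfloor x/r\rfloor+1$. By \eqref{early},
$$1-\eps\le xf(0)+(1-x)f(t).$$
Thus $f(t)\ge x$, so $t\le\ell$ and $u=f(t)/f(0)\in[x,1]$. Define $\theta\in(0,1)$ by $x^\theta=x+(1-x)x$. By concavity, $u^\theta\ge x+(1-x)u$ on $[x,1]$. Gaussian measures are log-concave, so $z'=z+b((1-\theta)\xi(0)+\theta\xi(t))$ satisfies
$$\pr(aZ_P\ge z')\ge f(0)^{1-\theta}f(t)^\theta\ge xf(0)+(1-x)f(t)\ge1-\eps .$$
By \eqref{xi}, $aL_\eps\ge\phi(z')\ge\phi(z)+b\theta xC(\alpha)$. We may take $\zeta_\eps=\theta x$.

\subsection{Continuity}
Fix $g\in\mathbb R$, $\delta\in(0,1)$ and $\eps_0<1$. We find $\eta>0$ such that, for all $\eps\le\eps_0$,
\begin{equation}\label{boost}
\Gamma_\eps(a,b)>g\quad\Longrightarrow\quad\Gamma_{(1-\eta)\eps}(a,b)\ge g-\delta\big(1+\bar\sigma+4(C(\alpha)+\alpha)\big).
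\end{equation}
Applying \eqref{boost} slightly to the right of a given point shows that the left and right limits at that point agree.

For $\theta\in(0,1)$ put
$$\theta'=7\chi_{1/2}\theta/\delta,\qquad y=\delta+\delta^{-1}\ln(4/\theta),\qquad\beta=Q(y).$$
Choose $\theta$ so small that $\theta'\le1$, $\theta'(\bar\sigma y+|g|)\le\delta$ and $\beta<1-\eps_0$. If $\Gamma_\eps(a,b)>g$, there is a $B$ such that for each $K$ we can find $P\in\Pi$, a scheme with $r\ell\le B$, and an admissible $z$ with $\phi(z)\ge g$.

Two operations preserve $r\ell$ and the admissibility of $z$. The first interleaves $k$ independent copies of the head and runs the strategy on the multiples of $k$. It changes $(\ell,H,r)$ to $(k\ell,kH,r/k)$. The new wake-up time is at most $kT$, and the new loss at $kt$ equals the old loss at $t$. The second takes the union of copies of the strategy shifted by multiples of $H$. It multiplies $H$ and can only advance the wake-up time. So we may assume that $d=\lceil\delta/r\rceil$ satisfies $2K\le d\le H$ and $rd\le2\delta$.

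Let $t_1$ be the last $t$ with $f(t)\ge\beta$, which exists because $\beta<1-\eps$. Insert $d$ copies of $x_0$ into the head after position $t_1$, and keep running the old strategy. In addition, at every $\lfloor d/2\rfloor$th time in $[t_1+1,t_1+H+d-1]$, launch with probability $\theta$ a probe of level $1/2$, cut at $K$ samples. There are at most $7H/d$ such times, so the new scheme has rate $(1+\theta')r$. Its product of rate and head length is at most $2(B+2)$, whatever $K$ is.

Let $T'$ and $\xi'$ be the wake-up time and loss of the new scheme. If $T\le t_1$, then $T'\le T$. If $T>t_1$, then with conditional probability at least $\theta/2$ a probe takes $K$ samples inside the inserted block, and $T'\le t_1+d$. In either of these events, with $t=\min\{T,t_1\}$,
$$\xi'(T')\le(1+\theta')(\xi(t)+rd\,v^*)\le\xi(t)+\theta'\xi(t_1)+4\delta v^* .$$
Set $z'=z-b\theta'\xi(t_1)-4\delta v^*-\delta\bar\sigma\one$ and $\psi(u)=Q(Q^{-1}(u)-\delta)$. By \eqref{iso}, in either event $aZ_P-b\,\xi'(T')\ge z'$ holds with conditional probability at least $\psi(f(t))$. We now bound the conditional probability that this inequality fails.
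\begin{itemize}
\item Given $T\le t_1$, it is at most $1-\psi(f(T))$. Since $f(T)\ge\beta$ and $Q$ is log-concave, this is at most $(1-f(T))\,Q(\delta-y)/Q(-y)$.
\item Given $T>t_1$, it is at most $1-\theta\psi(\beta)/2$. Since $-(\ln Q)'(u)\ge u$, we have $\psi(\beta)\ge e^{\delta(y-\delta)}\beta=4\beta/\theta$. So it is at most $1-2\beta\le(1-\beta)(1-f(T))$.
\end{itemize}
Hence $z'$ is admissible at level $(1-\eta)\eps$, where $\eta=\min\{\beta,\ 1-Q(\delta-y)/Q(-y)\}>0$.

Finally, $f(t_1)\ge Q(y)$ forces $z+b\,\xi(t_1)\le\bar\sigma y\one$. So $b\la{\xi(t_1)}\le\bar\sigma y-g$ for $\lambda\in\Lambda$, and $\phi(z')$ is at least the right side of \eqref{boost}.\qed

\section{Calculations for the examples}
\subsection{Example~\ref{bsc}}
Let $\star=0$, let $\vartheta=p/(1-p)$, and let $X_j$ be the number of zeros minus the number of ones among the first $j$ outputs. If $\ex_\star N<\infty$, then Wald's identity and a change of measure give
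$$\ex_\star X_N=(1-2p)\ex_\star N,\qquad\pr_1(N<\infty)=\ex_\star\vartheta^{X_N}.$$
Let $\varphi$ be the linear interpolation of $j\mapsto\vartheta^j$ on the integers. It is convex and decreasing, so $\pr_1(N<\infty)\ge\varphi((1-2p)\ex_\star N)$. Equality is attained by randomizing between the first passage times of two consecutive nonnegative levels. Now apply Part 1 of Theorem~\ref{kap}.

\subsection{Example~\ref{bec}}
The channel is singular, $C=(1-p)\ln2$, the set $\Pi$ contains only the uniform distribution on $\{0,1\}$, and $Z_P$ has variance $p(1-p)\ln^22$.

Given a scheme, let $N$ count the samples it takes in the first $t$ head positions when every output is an erasure. Then $\ex N\le rt\le B$. If $T\le t$, then either $N\ge K$ or one of those $N$ positions is not erased. The distribution function of $\Xi$ is the concave linear interpolation of $j\mapsto1-p^j$. Therefore
$$\pr(T\le t)\le B/K+\ex[1-p^N]\le B/K+\pr(\Xi\le rt).$$
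Together with $\xi(t)\ge Crt$, this gives the upper bound on $\Gamma_\eps(1,1/c)$ as $K\to\infty$.

For the lower bound, take a head of $\ell=\lfloor Bk/2\rfloor$ uniform bits, so that $\xi(t)=Crt$. Sample every $k$th output, and sample all outputs after the first one that is not erased. Let $H\to\infty$, so that $r\to1/k$, and then let $k\to\infty$. For $u<B/2$ we get $\pr(rT_K\le u)\to\pr(\Xi\le u)$. Letting $B\to\infty$ completes the calculation.

\end{document}
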